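\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\br}[2]{[\![#1,#2]\!]}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}

\title{General covariance from the closure of constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive Lorentz invariance and general covariance from the requirement that the constraints of canonical gravity be first class. The matter and its interactions are arbitrary, and we assume no constraint algebra, no spatial covariance and no rotation invariance. We ask that the constraints be local, that they have the usual linear parts, and that the momentum constraints generate translations. Every mode of the vacuum then obeys $\omega^2=c^2k^2+\mu$, with a single constant $c^2$. If $c^2\neq0$, and higher derivatives in the quadratic part of the constraints are treated perturbatively, a local change of variables makes the field equations generally covariant to all orders. For modifications of Einstein--Yang--Mills--scalar theory they also follow from a generally covariant action.
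\end{abstract}

\section{Introduction}

General relativity has no preferred frame, and its light cones are shared by all matter. Neither property is apparent in the canonical formulation \cite{ADM}. There the variables are the Riemannian metric $g_{ab}$ of a $d$-dimensional slice and its momentum $\pi^{ab}$, and the Hamiltonian is a combination of the constraints
\begin{equation}\label{adm}
H=\frac1{\sqrt g}\Big(\pi^{ab}\pi_{ab}-\frac{\pi^2}{d-1}\Big)-\sqrt g\,R,\qquad H_a=-2\nabla_b\pi^b{}_a .
\end{equation}
After smearing, their Poisson brackets are
\begin{equation}\label{dirac}
\begin{gathered}
\{H(N),H(N')\}=c^2H_a\big(g^{ab}(N\partial_bN'-N'\partial_bN)\big),\\
\{H_a(v^a),H(N)\}=H(v^a\partial_aN),\qquad \{H_a(v^a),H_b(v'^b)\}=H_a([v,v']^a),
\end{gathered}
\end{equation}
with $c^2=1$.

These relations say two things. The first is that the brackets vanish when the constraints hold. The constraints are first class, and this is why the graviton has two polarizations when $d=3$. The second is that the brackets reproduce the deformations of a hypersurface in a Lorentzian space-time \cite{Teitelboim}. Hojman, Kucha\v r and Teitelboim \cite{HKT} recovered general relativity by postulating the second property. If the first property implied the second, relativity would be a consequence of the consistency of gravitational dynamics.

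Gomes and Shyam \cite{GS} asked whether Lorentz invariance emerges in this way. They studied spatially covariant vacuum constraints at most quadratic in the momenta, and left higher powers open. In general one cannot expect to recover Einstein's equations, because the Lovelock theories are first class too. One can, however, hope to recover covariance itself. We prove that it is recovered, for any matter, any powers of the momenta, and without assuming spatial covariance.

The proof uses no ansatz for the constraints. The gauge transformations that fix the vacuum form a finite-dimensional Lie algebra, and unless nothing propagates, the Jacobi identity forces this algebra to contain a Lorentz algebra. The Lorentz algebra is semisimple, and this lets us extend its action to every order in the fields. The space-time metric is constructed along the way.

\section{Generalizing the Constraints}

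Space is $\R^d$ with $d\ge3$. The phase space variables $z^A$ are finitely many fields with constant brackets $\{z^A(x),z^B(y)\}=\varpi^{AB}\delta(x-y)$. They consist of the canonical pair $(h_{ab},\pi^{ab})$, where $h_{ab}=g_{ab}-\delta_{ab}$, any number of canonical pairs $(A^i_a,E_i^a)$, and any further matter fields. The matter fields carry no assigned spin. They may be anticommuting, in which case symmetric algebras are understood in the graded sense. The constraints are always even.

We also allow a formal constant $\lambda$, which labels perturbative corrections. A \emph{local function} is a formal series $f=\sum_nf^{(n)}$, where $f^{(n)}$ is a homogeneous polynomial of degree $n$ in $\lambda$ and the derivatives $\partial_Iz^A$. Thus each order contains finitely many derivatives. The \emph{vacuum} is $z=0$, $\lambda=0$. A smooth function of the fields and finitely many derivatives gives a local function by Taylor expansion.

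The constraints $C_\alpha=(H,H_a,G_i)$ are local functions without constant term. For a parameter $\ep=(N,N^a,\chi^i)$ we write $C(\ep)=\int d^dx\,\ep^\alpha C_\alpha$. We make three assumptions.

\begin{itemize}
\item[(A1)] \emph{Closure.} There is an antisymmetric bidifferential operator $\br{\cdot}{\cdot}$, with local functions as coefficients, such that $\{C(\ep),C(\ep')\}=-C(\br{\ep}{\ep'})$.
\item[(A2)] \emph{Translations.} $\{z,\int d^dx\,H_a\}=\partial_az$.
\item[(A3)] \emph{Linear parts.} At $\lambda=0$,
\[
H^{(1)}=\partial_a\partial_ah_{bb}-\partial_a\partial_bh_{ab},\qquad H_a^{(1)}=-2\partial_b\pi^{ab},\qquad G_i^{(1)}=-\partial_aE_i^a .
\]
\end{itemize}
The equations of motion are
\begin{equation}\label{eom}
\dot z=\{z,C(\nu)\},\qquad C_\alpha=0,
\end{equation}
where the arbitrary multipliers $\nu$ are expanded about unit lapse, $T=(1,0,0)$. Assumption (A3) prescribes neither kinetic terms nor gradient terms, since these belong to $H^{(2)}$. Closure restricts them nonetheless.

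\begin{theorem}\label{cone}
Assume {\rm(A1)--(A3)} and set $\lambda=0$. There are a real number $c^2$ and a nonzero polynomial $p$ such that
\[
p(\partial_t^2-c^2\nabla^2)\,m=0
\]
for every linear, local, gauge-invariant quantity $m$ of the linearized theory. If $c^2\ne0$, the gauge transformations that fix the vacuum include the Poincar\'e algebra of the metric $\eta=-c^2dt^2+dx^adx^a$.
\end{theorem}

Every physical mode therefore has $\omega^2=c^2k^2+\mu$, with $\mu$ in a finite set. Different limiting speeds, anisotropy, birefringence and Lifshitz terms are all excluded, whatever the number of derivatives in the constraints. If $c^2=0$, no frequency depends on $k$. The case $c^2<0$ is Euclidean signature, and we use the word ``Lorentz'' for both signs.

For the nonlinear theory we need one more assumption. Give the fields non-negative weights such that the weights of $z^A$ and $z^B$ add up to $1$ whenever $\varpi^{AB}\ne0$. For example, take $0$ for bosonic coordinates, $1$ for their momenta and $\frac12$ for fermions. Each derivative adds $1$ to the weight.
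\begin{itemize}
\item[(A4)] At $\lambda=0$, the terms of $H^{(2)}$ and $H_a^{(2)}$ have weight at most $2$, and those of $G^{(2)}_i$ have weight at most $1$.
\end{itemize}
This says that the free theory has two derivatives at leading order. The terms of degree three or more are unrestricted, and so are all terms that contain $\lambda$, such as higher-derivative kinetic terms or a cosmological constant. For instance, suppose that one adds to \eqref{adm} spatially covariant terms of weights $w>2$, as in \cite{GS} but with any powers of the momenta. A change of the unit of length multiplies them by $\lambda^{w-2}$, and (A4) then holds.

\begin{theorem}\label{cov}
Assume {\rm(A1)--(A4)} and $c^2\neq0$. There are a frame $e^\mu$, a Lorentz connection $\omega$, one-forms $\hat A^i$, and a family $\Phi$ of fields in finite-dimensional Lorentz representations, with the following properties. They are local functions of $z$ and $\nu-T$. In the vacuum with unit lapse, $e^\mu=dx^\mu$ and the others vanish. Moreover:
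\begin{itemize}
\item[(a)] Put $\xi=(e,\hat A)$ and let $D$ be the Lorentz covariant exterior derivative. Equations \eqref{eom} imply
\begin{equation}\label{cartan}
d\omega+\tfrac12[\omega,\omega]=\mathcal R(\Phi)(\xi,\xi),\qquad D\xi=\mathcal T(\Phi)(\xi,\xi),\qquad D\Phi=\mathcal V(\Phi)(\xi),
\end{equation}
where $\mathcal R,\mathcal T,\mathcal V$ are Lorentz equivariant formal series in $\Phi$, multilinear in $\xi$.
\item[(b)] In the Lorentz gauge in which the matrix $e_{\mu\nu}$ is symmetric, the substitution $(z,\nu)\mapsto(e,\omega,\hat A,\Phi)$ has a local inverse on shell, and identifies \eqref{eom} with \eqref{cartan}.
\item[(c)] Up to local Lorentz transformations, the constraints generate exactly the space-time diffeomorphisms and one covariantly defined internal transformation for each $G_i$.
\end{itemize}
\end{theorem}

The space-time metric is $\gamma=\eta_{\mu\nu}e^\mu e^\nu$, and $\lambda$ is counted among the scalars in $\Phi$. Any theory can be made to look covariant by promoting a preferred frame to a field. That is excluded here, because \eqref{cartan} contains no background tensor and $\Phi$ vanishes in the vacuum. We shall see that finitely many of the fields $\Phi$ suffice, and that the algebra postulated in \cite{HKT} follows as well.

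\begin{corollary}
Under the hypotheses of Theorem~\ref{cov}, suppose there are no constraints $G_i$. After an invertible local recombination, the constraints obey \eqref{dirac} with $\gamma_{ab}$ in place of $g_{ab}$, up to terms quadratic in the constraints.
\end{corollary}

Our last result concerns the action. Let $S_0$ be the action of Einstein gravity, without cosmological constant, minimally coupled to Yang--Mills fields and to scalars $\phi$ in a linear representation, with potential $O(\phi^2)$. Its momentum constraints are taken to generate Lie derivatives. We call an action \emph{generally covariant} if it is invariant, up to boundary terms, under the Lie derivative along every space-time vector field.

\begin{theorem}\label{action}
Assume {\rm(A1)} and {\rm(A2)}. Suppose that the phase space is that of $S_0$, and that at $\lambda=0$ the constraints agree with those of $S_0$ through second order. After elimination of the momenta and an invertible local field redefinition, the canonical action is $S_0+S_1+S_2$, up to boundary terms. Here $S_1$ is generally covariant, and is at least cubic when $\lambda=0$. The term $S_2$ is quadratic in the field equations, and dropping it does not change those equations.
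\end{theorem}

Some redefinition is unavoidable in results of this kind. For example, $(1+\lambda^2R)H$ is first class when $H$ is given by \eqref{adm}, and it is quadratic in the momenta.

\subsection*{Comparison to earlier work}

In the canonical theory, \cite{HKT} assumes the algebra \eqref{dirac}. Farkas and Martinec \cite{FM} and Gomes and Shyam \cite{GS} use closure instead, for spatially covariant vacuum constraints quadratic in the momenta. Khoury, Miller and Tolley \cite{KMT} allow arbitrary powers of the momenta in a related formulation, with gradients entering only through the Ricci scalar.

Barbour, Foster and \'O~Murchadha \cite{BFO} obtained a common light cone from constraint propagation for simple scalar and vector actions; see also \cite{AM}. Anderson \cite{Anderson} showed that this can fail for vector--tensor theories. There is no conflict with our results, since a covariant theory may have several cones on a background where a tensor field is nonzero.

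The classical uniqueness theorems for a spin-2 field \cite{Weinberg,Wald,BDGH} assume Poincar\'e invariance. Hertzberg and Sandora \cite{HS} derived the relativistic dispersion relation from soft graviton emission, assuming rotation invariance; see also \cite{HLS}. Theorem~\ref{cone} is a canonical counterpart of their result, without that assumption. They left open whether all higher interactions must be Lorentz invariant. Pajer, Stefanyszyn and Supe\l{} \cite{PSS} showed this for massless three-particle amplitudes, within an ansatz, and conjectured it for any number of particles. Theorems~\ref{cov} and~\ref{action} establish the corresponding statement for classical fields, with closure as the consistency condition in place of factorization of amplitudes.

Infinitesimal deformations of a theory that is already covariant were classified by Barnich, Brandt and Henneaux \cite{BBH}. That is the closest antecedent of Theorem~\ref{action}. Theorem~\ref{cov} needs no covariant theory to start from.

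We borrow several tools. These are the Lie algebra of reducibility parameters \cite{BB}, the removal of contractible pairs \cite{Brandt,GR}, the unfolded form of field equations \cite{Vasiliev}, and the gravitational descent equations \cite{BDK,BBH}. Section~\ref{levi} adapts the formal Levi decomposition of Lie algebroids \cite{Weinstein,Zung} to an infinite-dimensional base.

We also use the classical theorems of Levi, Weyl and Whitehead for a finite-dimensional semisimple Lie algebra $\fl$. Every surjection of a finite-dimensional Lie algebra onto $\fl$ splits. Every \emph{locally finite} $\fl$-module $W$, meaning a union of finite-dimensional submodules, is a direct sum of irreducible ones and has $H^1(\fl,W)=H^2(\fl,W)=0$.

\section{Separation of Orders in the Fields}

For a vector space $V$ put $\hat S(V)=\prod_nS^nV$. A change of generators of such an algebra is invertible whenever its linear part is. By (A3), $\lambda$ and the linear parts of the $\partial_IC_\alpha$ are linearly independent. We may therefore count the $\partial_IC_\alpha$ among the generators of the algebra of local functions. The quotient by the constraints is
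\[
\cB\cong\hat S(L),\qquad L=\operatorname{span}(\lambda,\partial_Iz^A)\big/\operatorname{span}(\partial_IC^{(1)}_\alpha).
\]
All ideals are taken to be closed in the filtration by degree, and $\approx$ denotes equality modulo the constraints.

Write $\delta_\ep=\{\cdot,C(\ep)\}$. It acts on the fields and not on the parameters. Let $\delta^{(n)}_\ep z$ be the part of $\delta_\ep z$ of degree $n$. The nonzero components of $\delta^{(0)}$ are
\begin{equation}\label{lin}
\delta^{(0)}_\ep h_{ab}=\partial_aN_b+\partial_bN_a,\qquad
\delta^{(0)}_\ep\pi^{ab}=\partial_a\partial_bN-\delta_{ab}\nabla^2N,\qquad
\delta^{(0)}_\ep A^i_a=\partial_a\chi^i .
\end{equation}
Linear combinations of the equations $\delta^{(0)}_\ep z=0$ and their derivatives give $\partial_a\partial_b\ep=0$. The formal power series solutions are thus
\begin{equation}\label{killing}
N=\alpha+\beta_ax^a,\qquad N^a=\alpha^a+r_{ab}x^b\quad(r_{ab}=-r_{ba}),\qquad \chi^i\ \text{constant}.
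\end{equation}
Call this space $\fg$. It contains the unit lapse $T$ and the unit shifts $P_a$.

\begin{lemma}\label{ids}
The derivation $\delta_\ep$ descends to $\cB$, and
\[
[\delta_\ep,\delta_{\ep'}]\approx\delta_{\br{\ep}{\ep'}},\qquad
\sum_{\rm cyclic}\Big(\br{\br{\ep}{\ep'}}{\ep''}-\delta_{\ep''}\br{\ep}{\ep'}\Big)\approx0,\qquad
\br{\ep}{P_a}\approx\partial_a\ep .
\]
\end{lemma}

\begin{proof}
Varying one parameter in (A1) gives $\delta_\ep C_\alpha\approx0$. The first identity is the Jacobi identity for $z$, $C(\ep)$ and $C(\ep')$.

Let $X^\alpha$ be a local expression, multilinear in one or more test functions, with $C(X)=0$ identically. We claim that $X\approx0$. The bracket with $z$ gives $\delta_Xz\approx0$. The lowest-degree part $X_*$ of $X$ modulo the constraints then satisfies $\delta^{(0)}_{X_*}z=0$, and hence $\partial_a\partial_bX_*=0$. A total derivative is injective on expressions linear in a test function, as one sees from the highest derivatives of that function. So $X_*=0$, which proves the claim.

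The second identity follows by applying the claim to the Jacobi identity for three constraints. The third follows by applying it to $\{C(\ep),C(P_a)\}=-C(\partial_a\ep)$, which holds by (A2).
\end{proof}

These are identities between differential expressions. We may therefore evaluate them at $x=0$, with formal power series as parameters.

\paragraph*{The lowest orders.}
Let $\Theta$ be the span of the derivatives $\partial_I\ep^\alpha$. Its dual is the space of formal power series parameters. Equation \eqref{lin} defines a map $\delta^{(0)}:L\to\Theta$, whose image is the annihilator of $\fg$. Its kernel
\[
M\subset L
\]
is the space of linear local gauge-invariant quantities. It is a finitely generated module over $\R[\partial_1,\dots,\partial_d]$, because $L$ is.

For $X\in\fg$ the derivation $\delta_X$ does not lower the degree. The lowest orders of Lemma~\ref{ids} then show that $\fg$ is a Lie algebra under the vacuum value $[\cdot,\cdot]$ of $\br{\cdot}{\cdot}$. They also show that $\delta^{(1)}_X$ preserves $M$: for $m\in M$, the first identity gives $\delta^{(0)}_\ep\delta^{(1)}_Xm=\delta^{(0)}_{[\ep,X]}m=0$. Finally, $X\mapsto\delta_X^{(1)}$ is a representation on $M$, since the field-dependent part of $\br{X}{X'}$ contributes at linear order only through $\delta^{(0)}$. In the linearized theory $P_a$ acts on $M$ as $\partial_a$, and $T$ acts as $\partial_t$.

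\paragraph*{All orders.}
Let $\cC^k=\prod_nS^nL\otimes\Lambda^k\Theta$ be the space of alternating $k$-linear differential expressions in the parameters, with coefficients in $\cB$. We call $k$ the ghost number. Define an odd derivation $Q$ of $\cC=\bigoplus_k\cC^k$ by
\begin{equation}\label{Q}
(Qf)(\ep)=\delta_\ep f,\qquad
(Q\theta)(\ep,\ep')=\delta_\ep\theta(\ep')-\delta_{\ep'}\theta(\ep)-\theta(\br{\ep}{\ep'})
\end{equation}
for $f\in\cB$ and $\theta\in\cC^1$. The first two identities of Lemma~\ref{ids} say that $Q^2=0$.

The local functions on solutions of \eqref{eom} form the power series algebra $\cB'$ generated by $\cB$ and the space-time derivatives of $\nu-T$. On $\cB$ we have $\partial_t=\delta_\nu$ and $\partial_a=\delta_{P_a}$. By Lemma~\ref{ids}, a time-dependent parameter maps solutions to solutions if we set
\begin{equation}\label{dnu}
\delta_\ep\nu=\dot\ep+\br{\nu}{\ep}.
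\end{equation}
Put $\ep_0=\nu$ and $\ep_a=P_a$, and associate with $\theta\in\cC^1$ the one-form $\Omega=\theta(\ep_\mu)dx^\mu$. Equations \eqref{Q} and \eqref{dnu}, with the third identity of Lemma~\ref{ids}, give
\begin{equation}\label{forms}
\begin{aligned}
\partial_\mu f&=(Qf)(\ep_\mu), &\qquad \partial_\mu\Omega_\rho-\partial_\rho\Omega_\mu&=(Q\theta)(\ep_\mu,\ep_\rho),\\
\delta_\ep f&=(Qf)(\ep), & \delta_\ep\Omega_\mu-\partial_\mu\big(\theta(\ep)\big)&=(Q\theta)(\ep,\ep_\mu).
\end{aligned}
\end{equation}
Thus $Q$ encodes both the field equations and their gauge symmetries. To prove Theorem~\ref{cov} we will bring $Q$ to a normal form.

\section{Computing the Symmetry of the Vacuum}\label{vac}

All that we know about the bracket of $\fg$ is
\begin{equation}\label{known}
[X,P_a]=\partial_aX .
\end{equation}
We now show that this is enough to prove Theorem~\ref{cone}.

\subsection{The Lorentz algebra}

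Let $\ft=\operatorname{span}(P_a,T)$, and let $K_a$ be the lapse $N=x^a$. By \eqref{known}, $\ft$ is abelian, $[\fg,P_a]\subset\ft$, and $[K_a,P_b]=\delta_{ab}T$. Choosing $b\ne a$, we find (with no sum)
\[
[K_a,T]=[K_a,[K_b,P_b]]=[[K_a,K_b],P_b]\in\ft .
\]
Hence $[X,T]=[[X,K_1],P_1]+[K_1,[X,P_1]]\in\ft$ for every $X\in\fg$, and $\ft$ is an ideal. In the basis $(P_a,T)$, the element \eqref{killing} acts on $\ft$ by a matrix
\[
\rho(X)=\begin{pmatrix}r&u\\ \beta^{\mathsf T}&w\end{pmatrix},
\]
where the vector $u$ and the number $w$ are unknown linear functions of $X$.

The upper left block of $[\rho(X),\rho(X')]$ is $[r,r']+u\beta'^{\mathsf T}-u'\beta^{\mathsf T}$, and it must be antisymmetric. Therefore
\[
(u\cdot y)(\beta'\cdot y)=(u'\cdot y)(\beta\cdot y)\qquad\text{for all }y\in\R^d .
\]
Taking $\beta=0$ shows that $u$ depends only on $\beta$. Taking $\beta$ and $\beta'$ independent and using unique factorization, we get
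\[
u=c^2\beta
\]
for one real constant $c^2$. The lower left and upper right blocks of the commutator are now the vectors
\begin{equation}\label{blocks}
r\beta'-r'\beta+w\beta'-w'\beta\qquad\text{and}\qquad c^2(r\beta'-r'\beta-w\beta'+w'\beta),
\end{equation}
and its lower right entry is zero. The relation $u=c^2\beta$ holds for the commutator too, so $c^2(w\beta'-w'\beta)=0$.

If $c^2\ne0$, we choose $\beta'$ outside the span of $\beta$ and conclude that $w=0$. Then $\rho(\fg)=\mathfrak{so}(\eta)$. By Levi's theorem $\fg$ contains a copy of $\mathfrak{so}(\eta)$, which together with $\ft$ spans the Poincar\'e algebra.

If $c^2=0$, take $\beta=0$ and $r'=0$ in \eqref{blocks}. The only nonzero block of the commutator is then the lower left one, $(r+w)\beta'$. These vectors span $\R^d$, since $r$ is an arbitrary antisymmetric matrix and $r+w$ is invertible when $w\ne0$. So for every value of $c^2$ the algebra $\rho(\fg)$ contains the boosts
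\[
B_a=T\frac{\partial}{\partial P_a}+c^2P_a\frac{\partial}{\partial T}.
\]

\subsection{The dispersion relation}

Let $J\subset\R[P_a,T]$ be the annihilator of $M$, and let $Z\subset\mathbb C^{d+1}$ be its zero set. Since $M$ is finitely generated over $\R[P_a]$, the operator $T$ satisfies a monic equation over that ring. Hence $\dim Z\le d$. Since $M$ is a $\fg$-module, the linear vector fields $B_a$ preserve $J$. Their flows then preserve every irreducible component of $Z$.

The $B_a$ annihilate $\Delta=T^2-c^2P_aP_a$, and they are linearly independent where $T\neq0$. On a component not contained in $\{T=0\}$ they span the tangent space at a generic point, so $\Delta$ is constant there. On a component contained in $\{T=0\}$ we have $c^2P_a=B_aT=0$, so $\Delta=0$. Thus $\Delta$ takes finitely many values on $Z$. By the Nullstellensatz, $p(\Delta)\in J$ for some nonzero polynomial $p$. This proves Theorem~\ref{cone}. \hfill$\square$

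\section{Constructing Space-Time}

We now assume (A4) and $c^2\ne0$. Let $\fh\subset\fg$ be the subspace on which $\alpha=\alpha^a=0$, and let $\fk\subset\fh$ be the space of constant $\chi^i$. The next lemma is the only place where (A4) is used.

\begin{lemma}\label{finite}
The space $\fh$ is a subalgebra and acts locally finitely on $M$. It has a subalgebra $\fl\cong\mathfrak{so}(\eta)$ such that $\fg=\fl\ltimes(\ft\oplus\fk)$.
\end{lemma}

\begin{proof}
Give $x^a$ weight $-1$. For $X\in\fh$, the density $X^\alpha C^{(2)}_\alpha$ has weight at most $1$ at $\lambda=0$. A Poisson bracket lowers the weight by $1$. Hence $\delta^{(1)}_X$, evaluated at $x=0$, preserves the span in $L$ of $\lambda$ and the $\partial_Iz^A$ of weight at most any given number. These spans are finite-dimensional. So the subalgebra $\fh'$ generated by $\fh$ acts locally finitely on $M$.

We have $\fh'=\fh\oplus(\fh'\cap\ft)$. The space $\fh'\cap\ft$ is Lorentz invariant, so it is $0$ or $\ft$. In the second case the finitely generated module $M$ would be finite-dimensional. But its rank over $\R[\partial_a]$ is at least the number of fields minus twice the number of constraints, which is at least $(d-2)(d+1)>0$. So $\fh'=\fh$. The map $\rho:\fh\to\mathfrak{so}(\eta)$ is onto and has kernel $\fk$, and Levi's theorem gives $\fl$.
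\end{proof}

For a parameter $\ep$, let $\theta(\ep)\in\fg$ be the element with the same values of $N$, $N^a$, $\chi^i$, $\partial_aN$ and $\partial_{[a}N_{b]}$ at the origin. Denote its components along $\fl,\ft,\fk$ by $\omega,e,\hat A$. Because $\fl\subset\fh$,
\begin{equation}\label{triangular}
e(\ep)=(N,N^a),\qquad \hat A(\ep)=\chi+(\text{terms linear in }\partial_aN,\ \partial_aN_b).
\end{equation}
The differential operator $\ep\mapsto\xi(\ep)=(e(\ep),\hat A(\ep))$ is therefore invertible. We will correct $\theta$ twice by terms of positive degree. The operator remains invertible, order by order, after such corrections.

\subsection{Removing the pure gauge variables}

\begin{lemma}\label{minimal}
The elements of $M$ and the components of $\theta$ can be corrected by terms of higher degree so that they freely generate a $Q$-stable subalgebra $\cC_{\min}=\hat S(M)\otimes\Lambda\fg^*$ of $\cC$. On $\cC_{\min}$, the lowest-order part of $Q$ is the Chevalley--Eilenberg differential of $\fg$ with coefficients in $S(M)$.
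\end{lemma}

\begin{proof}
Choose elements $y\in\cB$ whose linear parts form a basis of a complement of $M$ in $L$. The leading terms of the $Qy$, together with the components of $\theta$, form a basis of $\Theta$. Let $f$ range over those components and over lifts of a basis of $M$. Then $y,Qy,f$ are free generators of $\cC$.

Let $\sigma$ be the odd derivation with $\sigma(Qy)=y$ and $\sigma y=\sigma f=0$, and put $\cN=Q\sigma+\sigma Q$. This derivation commutes with $Q$ and fixes $y$ and $Qy$. The element $\cN f=\sigma Qf$ lies in the ideal $\mathcal Y$ generated by the $y$ and $Qy$, and it is at least quadratic in the generators. So $\cN$ is the operator that counts factors of $y$ and $Qy$, plus terms that increase the total number of factors. It is therefore invertible on $\mathcal Y$.

Replace $f$ by $f-(\cN|_{\mathcal Y})^{-1}\cN f$. In the new generators $\cN$ is exactly the counting operator. Its kernel is the algebra generated by the new $f$, and $Q$ preserves this kernel. The last statement follows by evaluating \eqref{Q} on elements of $\fg$ at lowest order.
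\end{proof}

\subsection{Making the Lorentz action linear}\label{levi}

\begin{lemma}\label{normal}
The generators $m\in M$ and $\theta=(\omega,\xi)$ of $\cC_{\min}$ can be corrected by terms of higher degree so that
\begin{equation}\label{nf}
Q\omega=-\tfrac12[\omega,\omega]+\mathcal R(\xi,\xi),\qquad
Q\xi=-[\omega,\xi]+\mathcal T(\xi,\xi),\qquad
Qm=\omega\cdot m+\mathcal V_m(\xi).
\end{equation}
Here $\mathcal R,\mathcal T,\mathcal V$ have coefficients in $\hat S(M)$ and are $\fl$-equivariant.
\end{lemma}

\begin{proof}
The differential on $\cC_{\min}$ makes $\Gamma=\hat S(M)\otimes\fg$ a Lie algebra acting on $\hat S(M)$ by derivations. The action is $X\cdot f=(Qf)(X)$. The bracket is given on $\fg$ by $\theta([X,X']_\Gamma)=-(Q\theta)(X,X')$ and is extended by the Leibniz rule. Let $\fm$ be the ideal of series without constant term, and put $\Gamma_n=\fm^n\otimes\fg$. By Lemma~\ref{minimal} the action preserves $\fm$, so $[\Gamma_n,\Gamma_k]\subset\Gamma_{n+k}$. We have $\Gamma/\Gamma_1=\fg$, and by Lemma~\ref{finite} the $\fl$-modules
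\[
\Gamma_n/\Gamma_{n+1}=S^nM\otimes\fg,\qquad \fm^n/\fm^{n+1}=S^nM
\]
are locally finite.

We first lift the inclusion $\fl\subset\fg$ to a homomorphism $\fl\to\Gamma$. Suppose that a linear lift is a homomorphism modulo $\Gamma_n$, with $n\ge1$. By the Jacobi identity, its defect is a $2$-cocycle with values in $\Gamma_n/\Gamma_{n+1}$. This is a coboundary, so a correction in $\Gamma_n$ gives a homomorphism modulo $\Gamma_{n+1}$. The corrections converge as formal series.

Now $\fl$ acts on $\fm$ and on $\Gamma$. Write $M=\bigoplus_jM_j$ with finite-dimensional submodules $M_j$, one of which is $\R\lambda$. The successive obstructions to an equivariant lift $M_j\to\fm$ lie in $H^1(\fl,M_j^*\otimes S^nM)=0$. So such lifts exist, and we may lift $\lambda$ to itself. In the same way $\ft\oplus\fk$ lifts equivariantly to $\Gamma$.

Take the lifts of the $M_j$ as new generators of $\hat S(M)$. Take the lifts of $\fl$ and of $\ft\oplus\fk$ as a new basis of $\Gamma$, and let $\theta$ be the dual basis. Then $\fl$ acts linearly on the generators $m$, and its brackets with the basis are those of $\fg$. This fixes all terms of $Q$ that contain $\omega$, as in \eqref{nf}. The remaining terms are the brackets of $\ft\oplus\fk$ with itself and its action on $m$. They are equivariant, by the Jacobi identity and because $\Gamma$ acts on $\hat S(M)$.
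\end{proof}

\subsection{Proof of Theorem~\ref{cov}}

Let $\Omega=\theta(\ep_\mu)dx^\mu$, and keep the names $\omega,e,\hat A$ for its components. Let $\Phi$ be the $M^*$-valued field whose components are the generators $m$. The first line of \eqref{forms} turns \eqref{nf} into \eqref{cartan}. This proves (a).

The second line of \eqref{forms} shows that the variation of $\Omega$ and $\Phi$ depends on $\ep$ only through the $\fg$-valued function $\kappa=\theta(\ep)$. For $\kappa$ in $\fl$, that formula is a local Lorentz transformation. For $\kappa=\iota_v\Omega$ it is the Lie derivative along the vector field $v$, by Cartan's formula and \eqref{cartan}. For $\kappa$ in $\fk$ it is a covariant expression built from $D,\mathcal R,\mathcal T,\mathcal V$, and we call it an internal transformation. Since $e$ is invertible, every $\kappa$ is uniquely a sum of these three kinds. Since $\ep\mapsto\xi(\ep)$ is invertible, the last two parts can be prescribed freely. This proves (c).

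We prove (b) first at the linear level. Let $\mathcal X$ be the space of formal power series solutions of the linearization of \eqref{eom}, with $\lambda$ among the unknowns. Let $\mathcal X'$ be the corresponding space for \eqref{cartan}, modulo linearized local Lorentz transformations. Each class in $\mathcal X'$ has a unique symmetric representative. Evaluation of $M$ at the origin maps both spaces to $M^*$, compatibly with $\mathcal X\to\mathcal X'$. The map $\mathcal X\to M^*$ is onto, because the initial data form an arbitrary element of $L^*$.

In both spaces, a solution with zero image in $M^*$ is pure gauge. In $\mathcal X$, its initial data have the form $\delta^{(0)}_{\ep(0)}z$, since $L/M$ embeds in $\Theta$. Solve $\dot\ep+[T,\ep]=\nu-T$ with this initial value and subtract the gauge transformation. What remains has zero data and zero multipliers, so it vanishes. In $\mathcal X'$, the third equation of \eqref{cartan} gives $\Phi=0$. The perturbation of $\Omega$ is then closed for the flat connection $\nabla=d+[T\,dt+P_a\,dx^a,\,\cdot\,]$, so it equals $\nabla\kappa$ by the formal Poincar\'e lemma.

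By \eqref{triangular}, the gauge parameters of $\mathcal X$ correspond bijectively to those of $\mathcal X'$, which take values in $\ft\oplus\fk$. Hence $\mathcal X\to\mathcal X'$ is onto, and its kernel is pure gauge. The parameters that act trivially on $\mathcal X$ solve $\dot\ep+[T,\ep]=0$ with $\ep(0)\in\fg$, so they form a space of dimension $\dim\fg$. Those that act trivially on $\mathcal X'$ are projections of solutions of $\nabla\kappa=0$, so they form a space of dimension at most $\dim\fg$. The first space injects into the second, and they must coincide. Thus $\mathcal X\to\mathcal X'$ is bijective.

Now let $\mathcal P$ be the algebra of local functions of $e-dx,\omega,\hat A,\Phi$, modulo \eqref{cartan}, the symmetric gauge condition and their derivatives. This gauge is reached by a unique formal Lorentz transformation, algebraic in $e$. Our substitution therefore defines a homomorphism $\mathcal P\to\cB'$ that commutes with derivatives. Its linear part is dual to $\mathcal X\to\mathcal X'$, and so is bijective. Write $\cB'=\hat S(L')$ and lift $L'$ to $\mathcal P$. This gives a surjection $\hat S(L')\to\mathcal P$ whose composite with $\mathcal P\to\cB'$ has invertible linear part. The composite is invertible, and hence so are both maps. This proves (b). \hfill$\square$

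\medskip
Only finitely many of the fields $\Phi$ are independent. Choose a finite-dimensional Lorentz submodule $M_*$ that generates $M$ under $\ft$, and an equivariant right inverse of $S(\ft)\otimes M_*\to M$. By \eqref{cartan}, the corresponding covariant derivatives of $\Phi|_{M_*}$ equal $\Phi$ plus nonlinear terms. Inverting this relation expresses $\Phi$ covariantly through $\Phi|_{M_*}$ and $\hat A$.

If $\fk$ is semisimple, so is $\fh$, and Lemma~\ref{normal} applies with $\fh$ in place of $\fl$. The internal transformations are then ordinary Yang--Mills transformations, with connection $\hat A$.

\subsection{Proof of the Corollary}

Here $\fk=0$. The usual isomorphism between contorsion and torsion lets us shift $\omega$ equivariantly so that $\mathcal T=0$. Put $e_a=e(P_a)$ and $\gamma_{ab}=\eta(e_a,e_b)$. Let $n$ be the normal to the $e_a$ with $\eta(n,n)=-c^2$ and vacuum value $T$. We recombine the constraints by using the field-dependent parameters defined by
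\[
e(\ep)=Nn+v^ae_a,
\]
with $N$ and $v^a$ independent of the fields. For two such parameters, $\{C(\ep),C(\ep')\}=-C(\ep'')$ up to terms quadratic in the constraints, where $\ep''=\br{\ep}{\ep'}+\delta_\ep\ep'-\delta_{\ep'}\ep$. With $D_\ep=\delta_\ep+\omega(\ep)$, equations \eqref{Q}, \eqref{forms} and \eqref{nf} give
\[
e(\ep'')=D_\ep e(\ep')-D_{\ep'}e(\ep),\qquad D_\ep e_a=D_ae(\ep),\qquad D_ae_b=D_be_a .
\]
Differentiating the conditions that define $n$ yields $D_\ep n=v^aD_an+c^2\gamma^{ab}\partial_aN\,e_b$. Substituting, we find
\[
-e(\ep'')=(v^a\partial_aN'-v'^a\partial_aN)\,n+\Big([v,v']^a+c^2\gamma^{ab}(N\partial_bN'-N'\partial_bN)\Big)e_a,
\]
which is \eqref{dirac}. \hfill$\square$

\section{Does Closure Make the Action Covariant?}

Theorem~\ref{cov} concerns solutions. To prove Theorem~\ref{action} we have to go off shell. In this section $n=d+1$, and a bar denotes restriction to $\lambda=0$, so that $\bar M=M/\R\lambda$.

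We need some facts about Koszul complexes. Let $W$ be a module over a polynomial ring in $k$ derivatives, and let $H^j(W)$ be the cohomology of $W$-valued forms. It vanishes for $j<k$ if $W$ is free. It therefore vanishes for $j\le k-2$ if $W$ is the quotient of a free module by a free submodule. Both classes of modules are stable under tensor product over $\R$ with any module, the derivatives acting by the Leibniz rule.

For the spatial derivatives this gives $H^0(\bar L)=H^1(\bar L)=0$, as $d\ge3$. Since $\bar L/\bar M$ embeds in the free module $\Theta$, also $H^0(\bar M)=H^1(\bar M)=0$. It follows that
\begin{equation}\label{exact}
\text{every closed space-time one-form with coefficients in $\bar M$ is exact.}
\end{equation}
Indeed, we can subtract an exact form to remove the spatial components. The time component is then annihilated by all $\partial_a$, so it vanishes.

\subsection{Covariant variables}

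By (A1), the canonical action $S$ is invariant under $\delta_\ep$, with \eqref{dnu}. Its quadratic part at $\lambda=0$ is that of $S_0$, so the momenta can be eliminated order by order through their own equations. The remaining fields are $\psi=(h_{\mu\nu},A_\mu,\phi)$, where the time components come from $\nu$.

\begin{lemma}\label{vars}
There is an invertible local redefinition of $\psi$, preserving the quadratic action at $\lambda=0$, after which the following holds. For every vector field $v$, the action has a local gauge symmetry, linear in $v$, that equals on shell the Lie derivative of $(\eta+h,A,\phi)$ along $v$.
\end{lemma}

\begin{proof}
The linearized theory, the algebra $\fg$ and its action on $\bar M$ depend only on the first two orders of the constraints, so they are those of $S_0$. We may thus take for $\fl$ the usual boosts and rotations, which commute with $\fk$. The space $\bar M$ is spanned by the derivatives of $\phi$, of $dA$ and of the linearized Riemann tensor, with the usual Lorentz action. These expressions are invariant under linearized gauge transformations off shell as well.

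Theorem~\ref{cov} provides fields $\gamma$ and $\hat A$ that transform correctly on shell. It also provides scalars $\hat\phi$, namely the components of $\Phi$ along invariant lifts of $\phi\in\bar M$. At $\lambda=0$, write the linear parts of $\gamma$ and $\hat A$ as $h+u$ and $A+w$. By \eqref{triangular}, $u$ and $w$ are gauge invariant, so their components lie in $\bar M$.

The linearized curvatures of $h+u$ and $A+w$ are Lorentz equivariant functions on $\bar M^*$, by \eqref{cartan}. So are those of $h$ and $A$. Split $u=u_0+u'$ and $w=w_0+w'$ into their equivariant parts and their components in nontrivial representations. Then $u'$ has zero linearized Riemann tensor, and $dw'=0$.

By \eqref{exact}, $w'=d\chi$ and $\partial_\mu u'_{\nu\rho}-\partial_\nu u'_{\mu\rho}=\partial_\rho r_{\mu\nu}$, with $r$ antisymmetric. The forms $(u'_{\mu\nu}+r_{\mu\nu})dx^\mu$ are closed, so $u'_{\mu\nu}=\partial_{(\mu}\zeta_{\nu)}$. Here $\chi$ and $\zeta$ have components in $\bar M$.

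Lift $u_0$ and $w_0$ equivariantly to $M$, and subtract from $\gamma$ and $\hat A$ the tensors with frame components $u_0(\Phi)$ and $w_0(\Phi)$. The resulting fields, with $\hat\phi$, still transform correctly. We can choose off-shell representatives whose linear part at $\lambda=0$ is $\psi$ plus a linearized gauge transformation with gauge-invariant parameter. Such a linear map preserves the quadratic action, and it is inverted by changing the sign of the parameter.
\end{proof}

\subsection{Absence of an obstruction}

We work in the new variables. Let $\mathcal F=\hat S(V)$ be the algebra of local functions of $\lambda$ and the space-time derivatives of $\psi$. Let $I$ be the ideal of the field equations, and let $\cE\subset V$ be its space of linear parts. Since $\mathcal F/I=\cB'$ is a power series algebra, $I$ is generated by any lift of $\cE$ to $I$. The leading terms of the elements of $I^2$ therefore form $\cE^2S(V)$.

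We have $\cE\cong\bar\cE$, because $\lambda\notin\cE$. The module $\bar\cE$ is generated by the linearized Einstein, Maxwell and Klein--Gordon expressions. Their relations are freely generated by the contracted Bianchi identities and the divergence of the Maxwell equations (see \cite{BBH,BDGH}). So $\cE$ is the quotient of a free module by a free submodule.

Make $v^\mu$ anticommuting, and let $s$ be the differential that acts on $(\eta+h,A,\phi)$ by the Lie derivative, with $sv^\mu=v^\nu\partial_\nu v^\mu$. By Lemma~\ref{vars} it preserves $I$. Let $\cD$ be the complex of alternating differential expressions in $v$ with coefficients in $I^2$. Degree still refers to $\psi$ and $\lambda$.

\begin{lemma}\label{vanish}
Every cocycle of $\cD$ of ghost number $n+1$ and degree at least $k$ is the coboundary of an element of $\cD$ of degree at least $k$.
\end{lemma}

\begin{proof}
The part of $s$ that lowers the degree is the linearized diffeomorphism. Let $V_*\supset\cE$ be its kernel in $V$. It pairs a complement of $V_*$ with those derivatives of $v$ that vanish on the Poincar\'e algebra $\mathfrak p=\fl\ltimes\ft$. Its cohomology on the associated graded complex of $\cD$ is therefore $W\otimes\Lambda\mathfrak p^*$, where $W=\cE^2S(V_*)$. As in Lemma~\ref{minimal}, the induced differential is that of Chevalley and Eilenberg. It suffices to prove that $H^{n+1}(\mathfrak p,W)=0$. For then we can raise the degree of the cocycle by subtracting coboundaries of elements of degree at least $k$, and iterate.

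In each degree, $W$ has a finite filtration with quotients $S^i\cE\otimes S^l(V_*/\cE)$, where $i\ge2$. Each quotient is a direct summand of a module $\cE\otimes W'$. Hence $H^j(\ft,W)=0$ for $j\le n-2$. In total degree $n+1$, the Hochschild--Serre spectral sequence \cite{HoSe} has the terms
\[
H^i\big(\fl,H^{n+1-i}(\ft,W)\big).
\]
The term $i=0$ vanishes because $\dim\ft=n$. The terms $i=1,2$ vanish by Whitehead's lemmas, since the coefficients are locally finite. For $i\ge3$ the coefficients are zero.
\end{proof}

\subsection{Proof of Theorem~\ref{action}}

Let $a_0$ be the Lagrangian $n$-form. By Lemma~\ref{vars}, $sa_0+da_1$ has coefficients in $I^2$ for some $a_1$ linear in $v$. In positive ghost number, expressions with coefficients in $\mathcal F/I^2$ form, in each degree, a direct summand of a free module. On them $d$ is exact below the top form degree. We can therefore continue the descent, and find $a=a_0+\dots+a_n$, with $a_j$ of ghost number $j$ and form degree $n-j$, such that $(s+d)a$ has coefficients in $I^2$.

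Now allow polynomial dependence on $x^\mu$. On $\cD$ we have $\partial_\mu=[s,\partial/\partial v^\mu]$. The substitution $v^\mu\mapsto v^\mu+dx^\mu$ thus identifies the complex $(\cD\otimes\R[x,dx],s+d)$ with the tensor product of $(\cD,s)$ and the polynomial de Rham complex. By Lemma~\ref{vanish} it has no cohomology in total degree $n+1$. So $(s+d)a=(s+d)b$ for some $b$ with coefficients in $I^2[x]$. Let $b_0$ be the part of $b$ of ghost number zero. Then $s(a_0-b_0)$ is $d$-exact, which says that $S'=\int(a_0-b_0)$ is generally covariant.

It remains to restore the quadratic part at $\lambda=0$. That of $S-S'$ is a Poincar\'e invariant functional $\int\sum_Ix^Iq_I$, with $q_I\in S^2\bar\cE$. To remove the powers of $x$ we use the following fact.

\emph{If $q\in S^2\bar\cE$ is a total derivative, it is the divergence of a current in $S^2\bar\cE$.} Let $\mathsf E$ be the operator of the free field equations and $\mathsf R$ that of the free gauge transformations, so that $\ker\mathsf E=\operatorname{im}\mathsf R$ over $\R[\partial_\mu]$. Up to a divergence of the required kind, $q=\mathsf E\psi\cdot K\mathsf E\psi$ with $K$ self-adjoint. The hypothesis gives $\mathsf EK\mathsf E=0$, so $K\mathsf E=\mathsf RB$ for some $B$. Then $\mathsf RB\psi$ vanishes on shell, and so does $\partial_a\partial_bB\psi$. The on-shell linear functions form the sum of $\bar L$ and a free module, and $H^0(\bar L)=0$. Hence $B\psi$ vanishes on shell, that is, $B=B'\mathsf E$. It follows that $K=\mathsf RB'+B''\mathsf R^*$ for some $B''$. Since $\mathsf R^*\mathsf E=0$, one integration by parts proves the fact.

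By translation invariance, the $q_I$ with $|I|>0$ maximal are total derivatives. Using the fact, we integrate by parts and lower the degree in $x$. We arrive at $\int q$ with $q\in S^2\bar\cE\cong S^2\cE$, and by complete reducibility we may take $q$ to be Lorentz invariant.

The element $q\,v^0\cdots v^d$ is then a cocycle in $W\otimes\Lambda\mathfrak p^*$. So it is the leading term of an element of $\cD$ whose coboundary has degree at least $3$. Lemma~\ref{vanish} corrects this element, in degree at least $3$, to a cocycle. Substituting $v^\mu\mapsto v^\mu+dx^\mu$ and taking the part of ghost number zero, we obtain a generally covariant action whose density lies in $I^2$ and has leading term $q$. Add it to $S'$ and call the sum $S''$.

The action $S''$ is generally covariant, it has the same quadratic part as $S$ and $S_0$ at $\lambda=0$, and $S-S''$ has its density in $I^2[x]$. The Euler--Lagrange expressions of $S''$ lie in $I[x]$. They are independent of $x$ by covariance, so they lie in $I$. Their linear parts generate $\cE$, so together with their derivatives they generate $I$. Theorem~\ref{action} follows, with $S_1=S''-S_0$ and $S_2=S-S''$. \hfill$\square$

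\section{Outlook}

Near a flat vacuum, closure of the constraints yields rotation invariance, a common speed of light, local Lorentz invariance and general covariance. These conclusions rest on two properties of the Lorentz algebra. It is singled out by its action on spatial translations, and it is semisimple.

The results have definite limits. Theorems~\ref{cov} and~\ref{action} hold to all orders of perturbation theory, and we do not claim that the changes of variables converge. Theorem~\ref{cone} allows any finite number of derivatives in the free theory, whereas Theorem~\ref{cov} treats the higher ones perturbatively. Removing that restriction amounts to proving a version of Lemma~\ref{finite} without (A4), which we leave open. We have not classified the nonlinear theories with $c^2=0$, and we have not treated gauge fields of higher form degree or local supersymmetry.

The hypotheses also show where a Lorentz violating theory of gravity can be sought. It can be non-local, it can have second class constraints or a Hamiltonian that is not a constraint, or its vacuum can change the linear parts in (A3). The last possibility occurs for a scalar field with a timelike gradient, where the symmetry is broken spontaneously.

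\end{document}
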